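\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{accents}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\KOMAoptions{abstract=true}

\newcommand{\KN}{{\accentset{\leftrightarrow}{K}}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Fixed-point cycles and words containing all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each vertex of the complete bidirected graph $\KN$ a finite set of values, and label each edge with a function between the sets at its ends. It is conjectured that if no cycle composes to a map with a fixed point, then some vertex has at least $n$ values. We prove this for labelings that are read off a cyclic word, a family containing the conjectured extremal example. For these labelings, the total number of values is governed by a problem of Karp from 1972: what is the length $L(n)$ of a shortest word that contains every permutation of $n$ letters as a subsequence?

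Our main result is the bound $L(n)\ge n^2-O(n^{4/3})$. To our knowledge, this is the first improvement of the bound $n^2-O(n^{7/4+\varepsilon})$ proved by Kleitman and Kwiatkowski in 1976. The best known constructions have length $n^2-\Theta(n)$. The proof is constructive: in any word shorter than our bound, it finds a missing permutation in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $\KN$ for the complete bidirected graph on $[n]=\{1,\dots,n\}$. A \emph{labeling} of $\KN$ consists of a finite nonempty set $D_a$ of \emph{values} for each vertex $a$, and a function $D_a\to D_b$ for each edge $a\to b$. Its \emph{size} is $\sum_a|D_a|$. A simple directed cycle is a \emph{fixed-point cycle} if the composition of its labels has a fixed point, and a labeling without such a cycle is \emph{fixed-point-free}. The \emph{rainbow cycle number} $R_f(d)$ is the largest $n$ for which $\KN$ has a fixed-point-free labeling with $|D_a|\le d$ for all $a$.

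Chaudhury, Garg, Mehlhorn, Mehta, and Misra~\cite{CGMMM21} introduced this number in order to construct approximate EFX allocations with few unallocated goods, and proved $d\le R_f(d)\le d^4+d$. Berendsohn, Boyadzhiyska, and Kozma~\cite{BBK22}, whose formulation by functions we follow, lowered the upper bound to $d^{2+o(1)}$ and suggested that $R_f(d)=d$. The bound was then improved to $O(d\log d)$~\cite{AACGMM,JSSS}, and recently Sivashankar~\cite{Siv26} proved $R_f(d)<ed$. This settles the order of magnitude, which is all that the application to EFX needs. The exact value remains open.

\paragraph{Word labelings.}
Let $W$ be a cyclic word over $[n]$ in which every letter occurs. Take the values of vertex $a$ to be the occurrences of the letter $a$, and let the edge $a\to b$ map each occurrence of $a$ to the next occurrence of $b$. We call this a \emph{word labeling}. The construction showing $R_f(d)\ge d$ is the labeling of the word $(1\,2\cdots d)^d$. Within this family the conjecture is true, but its natural strengthening from the maximum to the average number of values is false.

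\begin{theorem}\label{thm:word}
Let $n\ge3$.
\begin{enumerate}[(i)]
\item Every fixed-point-free word labeling of $\KN$ has a vertex with at least $n$ values.
\item There is a fixed-point-free word labeling of $\KN$ of size $n^2-n+2$, in which all vertices but one have $n-1$ values.
\end{enumerate}
\end{theorem}

How small can the size be? This question leads to a much older one.

\paragraph{Words containing all permutations.}
A word is \emph{complete} over an alphabet if it contains every permutation of the alphabet as a (not necessarily contiguous) subsequence. Let $L(n)$ be the minimum length of a complete word over $[n]$. The problem of determining $L(n)$ is attributed to Karp in the 1972 list of Chv\'atal, Klarner, and Knuth~\cite{CKK72}; see~\cite{EV21} for a survey.

Several authors found complete words of length $n^2-2n+4$ in the 1970s~\cite{New73,Adl74,KH75}. Shorter ones were given much later by Z\u{a}linescu~\cite{Zal11}, by Radomirovi\'c~\cite{Rad12}, and by Tan~\cite{Tan22}, who reaches $n^2-(5/2-o(1))n$. In the other direction, Kleitman and Kwiatkowski~\cite{KK76} proved in 1976 that
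\[
L(n)\ge n^2-C_\varepsilon\, n^{7/4+\varepsilon}\qquad\text{for every }\varepsilon>0,
\]
and we know of no later improvement. Our main result lowers the exponent to $4/3$.

\begin{theorem}\label{thm:main}
For all $n$ we have $L(n)\ge n^2-20000\,n^{4/3}$. Given a shorter word over $[n]$, a permutation that it does not contain can be found in polynomial time.
\end{theorem}

We show in \S\,\ref{sec:word} that a word labeling is fixed-point-free exactly if every rotation of the word is complete. Theorem~\ref{thm:main} therefore determines the minimum size of such a labeling up to a lower-order term.

\begin{corollary}\label{cor:size}
Every fixed-point-free word labeling of $\KN$ has size at least $n^2-O(n^{4/3})$.
\end{corollary}

Both this corollary and Theorem~\ref{thm:word}(i) extend to arbitrary labels under an acyclicity assumption (Lemma~\ref{lem:acyclic}).

Choosing late letters greedily and inducting on the alphabet are standard ideas for Karp's problem, and Lemma~\ref{lem:greedy} below is folklore. Our proof adds an operation that cuts a factor out of the \emph{middle} of a word at a fixed cost, and an argument over all dyadic scales showing that some factor is worth cutting out.

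\paragraph{Rainbow path degree.}
Jahan, Seddighin, Seyed-Javadi, and Sharifi~\cite{JSSS} bounded $R_f(d)$ through the \emph{rainbow path degree} $H(n)$. In our terms, this is the least possible number of other vertex--value pairs that a given pair reaches along simple paths, in a fixed-point-free labeling of $\KN$. They showed $H(n)\le (n-1)(n-2)+1$, and Sivashankar~\cite{Siv26} showed $H(n)=\Theta(n^2)$. Karp's problem is exactly the case of word labelings.

\begin{corollary}\label{cor:path}
Restricted to word labelings, the rainbow path degree equals $L(n-1)$, and thus lies between $n^2-O(n^{4/3})$ and $n^2$. In particular, $H(n)\le L(n-1)$.
\end{corollary}

\paragraph{Open questions.}
We do not settle the conjecture $R_f(d)=d$ for arbitrary labels, and our results give no new bound for EFX allocations. For Karp's problem, it remains open whether $L(n)=n^2-O(n)$. The exponent $4/3$ comes from a single step, Lemma~\ref{lem:count}, where we only combine letters of similar frequency.

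\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and records two elementary bounds. In \S\,\ref{sec:word} we relate labelings to words, proving Theorem~\ref{thm:word} and deducing the corollaries. In \S\,\ref{sec:main} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A \emph{factor} of a word is a contiguous part of it, possibly empty. We write $|w|$ for the length of $w$, and $|w|_a$ for the number of occurrences of the letter $a$. A word \emph{misses} a sequence of letters if it does not contain it as a subsequence. An \emph{ordering} of a set of letters lists each of them exactly once.

\begin{lemma}\label{lem:greedy}
Let $G$ be a nonempty set of letters, each of which occurs fewer than $|G|$ times in a word $w$. Then $w$ misses some ordering of $G$.
\end{lemma}
\begin{proof}
We use induction on $|G|$. If some letter of $G$ does not occur, which is always the case for $|G|=1$, then every ordering is missed. Otherwise, let $a$ be the letter of $G$ whose first occurrence comes last. After this occurrence, every other letter of $G$ occurs fewer than $|G|-1$ times. The rest of $w$ thus misses an ordering $\tau$ of $G\setminus\{a\}$, and $w$ misses $a\tau$.
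\end{proof}

\begin{lemma}\label{lem:half}
Every word over $[n]$ of length less than $n(n+1)/2$ misses a permutation.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:greedy} we may assume that some letter $a$ occurs at least $n$ times. Deleting it leaves a word of length less than $(n-1)n/2$, which by induction misses an ordering $\tau$ of the other letters. The original word misses $a\tau$.
\end{proof}

Both proofs find the missing sequence in polynomial time.

\section{Word labels}\label{sec:word}

We view a cyclic word $W$ of length $N$ as a periodic word indexed by $\mathbb Z$, so that the values of its labeling are positions modulo $N$. A \emph{rotation} of $W$ is a factor of length $N$.

\begin{lemma}\label{lem:rotation}
The labeling of $W$ is fixed-point-free if and only if every rotation of $W$ is complete.
\end{lemma}
\begin{proof}
Suppose that the cycle $a\to b_1\to\dots\to b_k\to a$ fixes the occurrence of $a$ at position $p$. Following the cycle from $p$ leads to a later position congruent to $p$, hence to a position at least $p+N$. Since $b_1\ne a$, the positions visited are the earliest possible ones for the sequence $b_1\cdots b_k\,a$ in the word that starts at $p$. The rotation on positions $p,\dots,p+N-1$ thus misses this sequence of distinct letters, and is not complete.

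Conversely, suppose that the rotation on positions $p+1,\dots,p+N$ misses the permutation $b_1\cdots b_n$. Put $z_0=p$, and let $z_i$ be the first position after $z_{i-1}$ that carries $b_i$. Then $y=z_n-N$ is larger than $z_0$ and carries $b_n$. Let $j\ge1$ be the least index with $z_j>y$. We have $z_{j-1}<y$: this is clear if $j=1$, and otherwise the two positions carry different letters. Hence $j<n$, as there is no occurrence of $b_n$ strictly between $z_{n-1}$ and $z_n$. The first occurrence of $b_j$ after $y$ is $z_j$, so the cycle $b_n\to b_j\to b_{j+1}\to\dots\to b_n$ takes $y$ to $z_n=y+N$. It is a fixed-point cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Part (i) follows from Lemmas~\ref{lem:rotation} and~\ref{lem:greedy}.

For (ii), let $m=n-1$, and call the letters $1,\dots,m$ \emph{ordinary}. Start with the cyclic word $(1\,2\cdots m)^m$. Insert $\lceil m^2/(m-1)\rceil=m+2$ copies of the letter $n$, so that at most $m-1$ ordinary letters lie between consecutive copies. The length is $m^2+m+2=n^2-n+2$.

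Measure progress along the word by counting ordinary letters. A fixed-point cycle would have to advance by a positive multiple of $m^2$. An edge between ordinary letters advances by at most $m-1$, so a cycle avoiding $n$ advances by at most $m(m-1)$. A cycle through $n$ has at most $m-1$ such edges, and its two edges at $n$ advance by at most $m-2$ and $m$, respectively. Its total is at most $(m-1)^2+2m-2=m^2-1$.
\end{proof}

Corollary~\ref{cor:size} is immediate from Lemma~\ref{lem:rotation} and Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Take a fixed-point-free word labeling, and an occurrence of a letter $a$ at position $p$. By Lemma~\ref{lem:rotation}, every simple path that starts there stays within the positions $p,\dots,p+N$. The positions after $p$ that such paths reach, read from left to right, form a complete word over $[n]\setminus\{a\}$. There are thus at least $L(n-1)$ of them.

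For equality, let $u$ be a shortest complete word over $[n-1]$, and consider the cyclic word $n\,u\,(1\,2\cdots n)^{2n+1}$. Every rotation has $(1\,2\cdots n)^n$ as a factor and is therefore complete. Simple paths that start at the initial letter $n$ do not leave $u$.
\end{proof}

The same translation applies to arbitrary labels, as long as the values can be put in a linear order. Choose a starting value $x_a\in D_a$ for each vertex $a$. Follow every simple path of $\KN$ from the starting value of its first vertex, and let the \emph{trace} be the digraph on vertex--value pairs formed by all of these paths.

\begin{lemma}\label{lem:acyclic}
Suppose that a labeling of $\KN$ has an acyclic trace for some choice of starting values. Then its size is at least $L(n)$, and some vertex has at least $n$ values.
\end{lemma}
\begin{proof}
List the pairs of the trace in topological order, and keep only the vertex of each pair. Every permutation of $[n]$ is a simple path of $\KN$, so the resulting word is complete. The letter $a$ occurs in it at most $|D_a|$ times. Now apply the definition of $L(n)$ and Lemma~\ref{lem:greedy}.
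\end{proof}

\section{The lower bound for complete words}\label{sec:main}

We begin with the transformation that drives the induction.

\paragraph{Excision.}
A \emph{block} of a word $w$ over $[n]$ is a pair $(J,G)$, where $J$ is a factor of $w$ and $G$ is a nonempty set of letters with $|J|_a<|G|$ for all $a\in G$. Write $w=xJy$. To \emph{excise} the block, replace $J$ by an ordering $r$ of $[n]\setminus G$, and then delete all letters of $G$ from $xry$.

\begin{lemma}\label{lem:excision}
Let $w'$ be obtained from $w$ by excising a block $(J,G)$, and let $g=|G|$.
\begin{enumerate}[(i)]
\item We have $|w'|\le |w|-|J|-\sum_{a\in G}|w|_a+g^2+n$.
\item If $w'$ misses an ordering of $[n]\setminus G$, then $w$ misses a permutation of $[n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we remove $J$ and insert at most $n$ letters. We also remove the $|w|_a-|J|_a\ge |w|_a-g$ occurrences outside $J$ of each $a\in G$.

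For (ii), suppose that $w'$ misses the ordering $\rho$. Then $xry$ misses $\rho$, and so does $x$. Write $\rho=\rho_1\,b\,\rho_2$, where $\rho_1$ is the longest prefix of $\rho$ contained in $x$ and $b$ is a letter. Since $r$ contains $b$, the word $y$ misses $\rho_2$. By Lemma~\ref{lem:greedy}, the factor $J$ misses some ordering $\tau$ of $G$.

We claim that $w$ misses the permutation $\rho_1\,b\,\tau\,\rho_2$. In any embedding of it, the letter $b$ would lie beyond $x$. Then $\tau$ would lie in $Jy$, and its last letter in $y$. This would place $\rho_2$ inside $y$, which is impossible.
\end{proof}

Here is the strategy. When the alphabet loses one letter, the target length drops by about $2n$. Deleting a letter $a$ supplies $|w|_a$ of this, and the remainder has to be paid for by the length of $J$. We record the remainder, in units of $n$, as the \emph{price} of $a$. A block is useful if $|J|/n$ exceeds the total price of its letters by $1$, which covers the inserted word $r$. In a word that is too short, the average price turns out to be slightly below $1$. The key lemma says that this small discount forces a useful block.

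Given a word over $[n]$ and real prices $\pi_1,\dots,\pi_n$, call a block $(J,G)$ \emph{cheap} if
\[
|G|\le \frac n{10}\qquad\text{and}\qquad \sum_{a\in G}\pi_a\le \frac{|J|}{n}-1 .
\]

\begin{lemma}\label{lem:cheap}
Let $n\ge 200^3$, let $w$ be a word over $[n]$ with $|w|\ge n^{5/3}$, and suppose that
$\sum_{a=1}^n\pi_a\le n-4000\,n^{1/3}$.
Then $w$ has a cheap block.
\end{lemma}

To prove it, we compare the number of occurrences of a letter with what its price would suggest. For a factor $J$ of length $\ell n$, define the \emph{shortfall} of the letter $a$ as
\[
\sigma_a(J)=(2-\pi_a)\,\ell-|J|_a .
\]
Shortfalls add up under concatenation of factors. If there is no cheap block, then
\begin{equation}\label{eq:price}
\pi_a>-1\qquad\text{for every letter }a,
\end{equation}
since $\{a\}$ forms a block with the empty factor. We first show that in this case few letters have a large shortfall in any given factor.

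\begin{lemma}\label{lem:count}
Suppose that $w$ has no cheap block. Let $\ell$ be an integer with $2\le\ell\le n/30$, and let $J$ be a factor of length $\ell n$. Then at most $100\,\ell^{3/2}$ letters $a$ satisfy $\sigma_a(J)\ge3$.
\end{lemma}
\begin{proof}
We sort these letters into groups according to the size of a block in which they could be used. Define a decreasing sequence of integers by
\[
g_0=3\ell,\qquad g_{k+1}=g_k-1-\left\lfloor\frac{(g_k-\ell)^2}{6\ell}\right\rfloor ,
\]
stopping at the first term that is not positive. Let $\Gamma$ be the set of positive terms.

Consider a letter $a$ with $\sigma_a(J)\ge3$, and put $c=|J|_a$. By~\eqref{eq:price} we have $c<3\ell$. Assign $a$ to the smallest $g\in\Gamma$ with $g>c$, and write $z=g-\ell$ and $t=g-1-c$. The term following $g$ in the sequence is at most $c$, so $t\le z^2/(6\ell)$. As $g\le3\ell$, this gives $gt\le z^2/2$. The assumption $\sigma_a(J)\ge 3$ says that $\ell\pi_a\le 2\ell-c-3=2\ell-g+t-2$. Multiplying by $g$, we obtain
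\begin{align*}
g\ell\pi_a &\le \ell^2-z^2+gt-2g\\
&\le \ell^2-\tfrac12z^2-2z-2\ell\\
&= \ell^2-\tfrac12(z+2)^2-2\ell+2\\
&\le \ell^2-\ell. \tag{\small using $\ell\ge2$}
\end{align*}
Thus every letter assigned to $g$ occurs fewer than $g$ times in $J$, and has price at most $(\ell-1)/g$. Since $g\le n/10$, any $g$ such letters would form a cheap block with $J$. So fewer than $g\le3\ell$ letters are assigned to each $g\in\Gamma$.

It remains to bound $|\Gamma|$. At most $3\sqrt\ell$ terms satisfy $|g-\ell|\le\sqrt\ell$. For an integer $i\ge0$, consider the terms on one side of $\ell$ with
\[
2^i\sqrt\ell<|g-\ell|\le2^{i+1}\sqrt\ell .
\]
They lie in an interval of length $2^i\sqrt\ell$, and each exceeds its successor by more than $4^i/6$. Hence there are at most $1+6\sqrt\ell/2^i$ of them. Since $|g-\ell|\le 2\ell$, only indices with $2^i<2\sqrt\ell$ occur, and there are at most $2\sqrt\ell$ such indices. Summing over $i$ and over both sides,
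\[
|\Gamma|\le 3\sqrt\ell+2\bigl(2\sqrt\ell+12\sqrt\ell\bigr)=31\sqrt\ell .
\]
The number of letters with $\sigma_a(J)\ge3$ is therefore at most $93\,\ell^{3/2}$.
\end{proof}

Lemma~\ref{lem:count} bounds the number of letters with a large shortfall, but not how large their shortfalls are. We control the latter by applying the lemma at all scales.

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
Suppose that there is no cheap block. Let $q$ be the largest power of two not exceeding $n^{2/3}$, and let $I$ be the prefix of $w$ of length $qn$. The assumption on the prices gives
\begin{equation}\label{eq:lower}
\sum_{a=1}^n\sigma_a(I)=q\Bigl(2n-\sum_{a=1}^n\pi_a\Bigr)-qn\ \ge\ 4000\,q\,n^{1/3}\ >\ 2000\,n .
\end{equation}

Call a factor \emph{dyadic} if it arises from $I$ by repeated halving and has length at least $n$. For each $\ell\in\{1,2,4,\dots,q\}$, there are $q/\ell$ dyadic factors of length $\ell n$. By~\eqref{eq:price}, all shortfalls in a factor of length $n$ are less than $3$.

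Fix a letter $a$, and let $m_a$ be the number of dyadic factors $J$ with $\sigma_a(J)\ge3$. Starting from $I$, keep halving any piece in which $a$ has shortfall at least $3$. This process stops after at most $m_a$ steps. It cuts $I$ into at most $m_a+1$ pieces, each with shortfall less than $3$, and so $\sigma_a(I)\le3(m_a+1)$.

Since $q\le n^{2/3}\le n/30$, Lemma~\ref{lem:count} applies to every dyadic factor longer than $n$. Counting the pairs $(a,J)$ with $\sigma_a(J)\ge 3$ by the length of $J$, we get
\[
\sum_{a=1}^n m_a\ \le \sum_{\ell\in\{2,4,\dots,q\}}\frac q\ell\cdot100\,\ell^{3/2}\ \le\ \frac{100\,q^{3/2}}{1-2^{-1/2}}\ \le\ 350\,n .
\]
Hence $\sum_a\sigma_a(I)\le 3n+1050\,n$, contradicting~\eqref{eq:lower}.
\end{proof}

The proof uses only the empty factor and the dyadic factors. For a given factor $J$ and size $g$, the best candidate for $G$ consists of the $g$ cheapest letters that occur fewer than $g$ times in $J$. A cheap block can thus be found in polynomial time.

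Finally, we choose the prices and carry out the induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=20000$. We show by induction on $n$ that every word $w$ over $[n]$ with $|w|<n^2-\kappa n^{4/3}$ misses a permutation. Put $s=\kappa n^{1/3}$, so that $|w|<n(n-s)$. If $s\ge n/2$, then $|w|<n^2/2$ and Lemma~\ref{lem:half} applies. We may thus assume that $s<n/2$, which implies $n>200^3$.

Appending letters to $w$ only strengthens the claim, so we may also assume that
\[
n(n-s)-1\le |w|<n(n-s).
\]
In particular, $|w|\ge n^{5/3}$. Define prices by
\[
\pi_a=\frac{2n-\frac54s-|w|_a}{n}.
\]
Their sum is
\[
2n-\frac54s-\frac{|w|}n\ \le\ n-\frac s4+\frac1n\ \le\ n-\frac s5\ =\ n-4000\,n^{1/3}.
\]
By Lemma~\ref{lem:cheap}, there is a cheap block $(J,G)$. Let $g=|G|$, so that $1\le g\le n/10$. For our prices, cheapness means that
\begin{equation}\label{eq:pay}
|J|+\sum_{a\in G}|w|_a-n\ \ge\ g\Bigl(2n-\frac54s\Bigr).
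\end{equation}
Also, by the mean value theorem and since $\frac43\,(0.9)^{1/3}>\frac54$,
\begin{equation}\label{eq:mvt}
\kappa n^{4/3}-\kappa(n-g)^{4/3}\ \ge\ \frac43\,\kappa\,(n-g)^{1/3}g\ \ge\ \frac54\,sg .
\end{equation}
Let $w'$ be the word obtained by excising $(J,G)$. Then
\begin{align*}
|w'| &\le |w|-|J|-\sum_{a\in G}|w|_a+g^2+n \tag{\small by Lemma~\ref{lem:excision}(i)}\\
&\le |w|-2ng+g^2+\tfrac54sg \tag{\small by~\eqref{eq:pay}}\\
&< (n-g)^2-\kappa n^{4/3}+\tfrac54sg \tag{\small since $|w|<n^2-\kappa n^{4/3}$}\\
&\le (n-g)^2-\kappa(n-g)^{4/3}. \tag{\small by~\eqref{eq:mvt}}
\end{align*}
By induction, $w'$ misses an ordering of its $n-g$ letters. By Lemma~\ref{lem:excision}(ii), the word $w$ misses a permutation of $[n]$.

The recursion has depth at most $n$. At each level, finding the block and extending the missing ordering take polynomial time.
\end{proof}

No attempt was made to optimize the constant $20000$.

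\small
\begin{thebibliography}{CGM+21}

\bibitem[Adl74]{Adl74}
Leonard Adleman.
Short permutation strings.
\emph{Discrete Math.}, 10:197--200, 1974.

\bibitem[AAC+22]{AACGMM}
Hannaneh Akrami, Noga Alon, Bhaskar~R. Chaudhury, Jugal Garg, Kurt Mehlhorn, and Ruta Mehta.
EFX allocations: Simplifications and improvements.
arXiv:2205.07638, 2022.

\bibitem[BBK22]{BBK22}
Benjamin~Aram Berendsohn, Simona Boyadzhiyska, and L\'aszl\'o Kozma.
Fixed-point cycles and EFX allocations.
arXiv:2201.08753, 2022.

\bibitem[CGM+21]{CGMMM21}
Bhaskar~R. Chaudhury, Jugal Garg, Kurt Mehlhorn, Ruta Mehta, and Pranabendu Misra.
Improving EFX guarantees through rainbow cycle number.
In \emph{EC '21}, pages 310--311. ACM, 2021.

\bibitem[CKK72]{CKK72}
V\'aclav Chv\'atal, David~A. Klarner, and Donald~E. Knuth.
Selected combinatorial research problems.
Technical Report STAN-CS-72-292, Stanford University, 1972.

\bibitem[EV21]{EV21}
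Michael Engen and Vincent Vatter.
Containing all permutations.
\emph{Amer. Math. Monthly}, 128(1):4--24, 2021.

\bibitem[JSSS22]{JSSS}
Shayan Chashm Jahan, Masoud Seddighin, Seyed-Mohammad Seyed-Javadi, and Mohammad Sharifi.
Rainbow cycle number and EFX allocations: (Almost) closing the gap.
arXiv:2212.09482, 2022.

\bibitem[KK76]{KK76}
Daniel~J. Kleitman and David~J. Kwiatkowski.
A lower bound on the length of a sequence containing all permutations as subsequences.
\emph{J. Combin. Theory Ser. A}, 21:129--136, 1976.

\bibitem[KH75]{KH75}
P.~J. Koutas and T.~C. Hu.
Shortest string containing all permutations.
\emph{Discrete Math.}, 11:125--132, 1975.

\bibitem[New73]{New73}
Malcolm Newey.
Notes on a problem involving permutations as subsequences.
Technical Report STAN-CS-73-340, Stanford University, 1973.

\bibitem[Rad12]{Rad12}
Sa\v{s}a Radomirovi\'c.
A construction of short sequences containing all permutations of a set as subsequences.
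\emph{Electron. J. Combin.}, 19(4):P31, 2012.

\bibitem[Siv26]{Siv26}
Varun Sivashankar.
A linear bound on the rainbow cycle number and approximate EFX.
arXiv:2607.27455, 2026.

\bibitem[Tan22]{Tan22}
Oliver Tan.
Skip letters for short supersequence of all permutations.
\emph{Discrete Math.}, 345, 2022.

\bibitem[Z\u{a}l11]{Zal11}
Eugen Z\u{a}linescu.
Shorter strings containing all $k$-element permutations.
\emph{Inform. Process. Lett.}, 111:605--608, 2011.

\end{thebibliography}

\end{document}
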